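\documentclass[reqno]{amsart}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[all,cmtip]{xy}
\usepackage[colorlinks]{hyperref}

\newcommand{\SH}{\mathrm{SH}}
\newcommand{\HH}{\mathrm{H}}
\newcommand{\Mod}{\mathrm{Mod}}
\newcommand{\Sm}{\mathsf{Sm}}
\newcommand{\Corr}{\mathrm{C}}
\newcommand{\Ex}{\mathrm{Ex}}
\newcommand{\KGL}{\mathrm{KGL}}
\newcommand{\scrS}{\mathscr{S}}
\newcommand{\scrM}{\mathscr{M}}
\newcommand{\scrG}{\mathscr{G}}
\newcommand{\scrE}{\mathscr{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\bA}{\mathbf{A}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\bG}{\mathbf{G}}
\newcommand{\bZ}{\mathbf{Z}}
\newcommand{\bQ}{\mathbf{Q}}
\newcommand{\TT}{\mathbb{T}}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\Maps}{Maps}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator*{\colim}{colim}
\numberwithin{equation}{section}

\theoremstyle{plain}
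\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title{A support criterion for modules over motivic ring spectra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Elmanto and Kolderup proved that a motivic module category on a field becomes a category of modules over a motivic ring spectrum once the exponential characteristic is inverted. We determine when a family of motivic module categories over arbitrary base schemes consists of module categories, with no prime inverted. This happens if and only if the forgetful functor commutes with extension by zero along $\bG_m\subset\bA^1$. The condition holds for every correspondence category whose correspondences have proper supports. It cannot be omitted, or replaced by localization and continuity, over any base that has positive dimension or an imperfect residue field.
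\end{abstract}
\maketitle

\section{Introduction}

R\"ondigs and \O stv\ae r \cite{RO} identified Voevodsky's motives over a field of characteristic zero with modules over motivic cohomology. After inverting the residue characteristics, their theorem has been extended to perfect fields \cite{HKO}, to regular schemes over a field \cite{CD2}, and recently to all Noetherian schemes of finite dimension \cite{Zhang}. There are analogues for other kinds of transfers over a field \cite{Garkusha,Bachmann,HJNY}, again with the exponential characteristic $e$ inverted. For framed and finite syntomic transfers, integral results over any base are known \cite{Hoyois2,EHKSY2}.

Elmanto and Kolderup \cite{EK} gave a uniform explanation of the results over a field. They call a presentably symmetric monoidal stable $\infty$-category $\scrM(S)$ a \emph{motivic module category} if it comes with an adjunction
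\[
\gamma^*:\SH(S)\rightleftarrows\scrM(S):\gamma_*
\]
in which $\gamma^*$ is symmetric monoidal and $\gamma_*$ is conservative and preserves sifted colimits. Then $R_S=\gamma_*\one$ is an $\mathcal E_\infty$-ring, and there is a \emph{comparison functor} $\Mod_{R_S}(\SH(S))\to\scrM(S)$. Their main theorem says that over a field this functor is an equivalence after inverting $e$ \cite[Theorem 5.2]{EK}. For a family $S\mapsto\scrM(S)$ with localization and continuity, they obtain the same over regular schemes over a field \cite[Theorem 5.5]{EK}.

Both the field and the inversion of $e$ enter through the dualizability of smooth schemes. We replace dualizability by a condition on the family $\scrM$ that is necessary and sufficient, over any base and with integral coefficients. Let $\scrS$ be a category of Noetherian schemes of finite dimension that is closed under passing to smooth schemes.

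\begin{theorem}[See Theorem~\ref{thm:main}]\label{thm:intro1}
Let $\scrM$ be a motivic module category over $\scrS$. The comparison functor
\[
\Mod_{R_Y}(\SH(Y))\to\scrM(Y)
\]
is an equivalence for every $Y\in\scrS$ if and only if, for every $Y\in\scrS$, the functor $\gamma_*$ commutes with extension by zero along $\bG_{m,Y}\subset\bA^1_Y$.
\end{theorem}

The schemes may be singular and of mixed characteristic. No localization or continuity property of $\scrM$ is assumed, and the proof uses neither alterations nor resolution of singularities.

For categories built from correspondences, the condition can be checked before any localization or stabilization. It is enough that a correspondence from $T$ to $X$ over $Y$ vanish near every point of $T$ above which $X$ is empty. This gives the following extension of \cite[Corollary 5.3]{EK}.

\begin{theorem}[See Theorem~\ref{thm:corr} and Lemma~\ref{lem:proper}]\label{thm:intro2}
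Let $\Corr$ be a correspondence category over $\scrS$ whose correspondences have supports that are proper over the source. Then $\SH(\Corr_Y)\simeq\Mod_{R_Y}(\SH(Y))$ for every $Y\in\scrS$.
\end{theorem}

One would like to have no condition on $\scrM$ at all. This is impossible outside a narrow range.

\begin{theorem}[See Theorem~\ref{thm:sharp}]\label{thm:intro3}
Let $S$ be a base scheme and $\Lambda\subseteq\bQ$ a subring. Suppose that $\dim S>0$, or that $S$ has an imperfect residue field whose characteristic is not invertible in $\Lambda$. Then there is a motivic module category over all base schemes over $S$, with localization and continuity, whose comparison functor at $S$ is not an equivalence after tensoring with $\Lambda$.
\end{theorem}

In particular, both theorems of \cite{EK} fail integrally over every imperfect field, and their analogues over $\Spec\bZ$ fail rationally.

We do not settle the remaining case unconditionally. It is that of an arbitrary motivic module category on a perfect field of positive characteristic. There we show that the integral statement is equivalent to the dualizability of smooth varieties, which follows from resolution of singularities. A formalized proof of resolution has been announced, as reported in \cite{JS}; we do not rely on it.

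The proof of Theorem~\ref{thm:intro1} has three steps.
\begin{enumerate}
\item The condition implies a gluing property along sections, and it spreads to all open immersions (Lemmas~\ref{lem:section} and~\ref{lem:line}).
\item Gluing along the diagonal of $\bP^n$ carries the duality for $\bP^n$ from $\SH$ to $\scrM$ (Proposition~\ref{prop:duality}).
\item The spectra satisfying the projection formula are then stable under extension by zero and under direct image from $\bP^n$. Starting from the spheres, these operations and colimits produce all spectra.
\end{enumerate}

Several ingredients have precedents. Cisinski and D\'eglise used the compatibility of forgetting transfers with extension by zero to prove weak localization for sheaves with transfers \cite[\S6.3]{CD}. Following R\"ondigs, they also deduced purity for smooth projective morphisms from weak localization \cite[\S2.4]{CD}. Lemma~\ref{lem:section} and Proposition~\ref{prop:duality} are abstract forms of those two arguments. The obstruction to dualizability over an imperfect field that we use for Theorem~\ref{thm:intro3} appears in the work of Heine and \O stv\ae r \cite[Example 5.16]{HO}.

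\subsection{Overview}
\begin{itemize}
\item Section~\ref{sec:prelim} recalls the properties of $\SH$ that we need and the role of the projection formula.
\item Section~\ref{sec:supports} proves Theorem~\ref{thm:intro1}.
\item Section~\ref{sec:corr} applies it to correspondence categories.
\item Section~\ref{sec:without} studies what remains true when the condition is not assumed.
\end{itemize}

\subsection{Conventions and notation}
A \emph{base scheme} is a Noetherian scheme of finite dimension. Smooth morphisms are of finite type. Throughout, $\scrS$ is a full subcategory of the base schemes over some fixed base scheme, and it contains $\Sm_Y$ whenever it contains $Y$. We put $\TT=\bA^1/\bG_m$ and write $[-,-]$ for homotopy classes of maps. For a subring $\Lambda\subseteq\bQ$, a subscript $\Lambda$ denotes inversion of the primes that are invertible in $\Lambda$.

\section{Preliminaries}\label{sec:prelim}

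\subsection{Functoriality of motivic spectra}
We use the following standard facts; see \cite{Ayoub}, \cite[\S2.4]{CD} and \cite[\S6]{Hoyois1}.

\begin{itemize}
\item[(S1)] \emph{Localization.} Let $i$ be a closed immersion with open complement $j$. Then $i_*$ and $j_\#$ are fully faithful, and $j_\#j^*\to\id\to i_*i^*$ is a cofiber sequence. In particular, $i^*$ is an equivalence if $i$ is surjective.

\item[(S2)] \emph{Proper maps.} If $h$ is proper, then $h_*$ preserves colimits and satisfies base change and the projection formula.

\item[(S3)] \emph{Duality.} Let $p\colon P\to Y$ be smooth and projective. Let $q_1,q_2\colon P\times_YP\to P$ be the projections, let $\delta$ be the diagonal, and put $K=\delta_*\one$. The map $\one\to K$ induces
\begin{equation}\label{eq:epsilon}
\epsilon_N\colon p^*p_\#N\simeq q_{2\#}q_1^*N\longrightarrow \Theta N:=q_{2\#}(K\otimes q_1^*N).
\end{equation}
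The object $q_{2\#}K$ is invertible, $\Theta$ is an autoequivalence of $\SH(P)$, and the adjoint $p_\#\to p_*\Theta$ of $\epsilon$ is an equivalence.

\item[(S4)] \emph{Generators.} Let $X\in\Sm_Y$ have $\Omega_{X/Y}$ free of rank $d$. Suppose that $X\to Y$ factors as
\[
X\xrightarrow{\ i\ }W\xrightarrow{\ j\ }\bP^n_Y\xrightarrow{\ p\ }Y
\]
with $i$ a closed and $j$ an open immersion. Then $\Sigma^\infty X_+\simeq\Sigma^d_\TT\, p_*j_\#i_*\one$.
\end{itemize}
The schemes in (S4) are closed under passing to open subschemes, and they cover every smooth $Y$-scheme. By Zariski descent, the $\TT$-suspensions and desuspensions of their suspension spectra are compact generators of $\SH(Y)$.

\subsection{Motivic module categories}
Following \cite[Definition 3.1]{EK}, a \emph{motivic module category over $\scrS$} consists of a functor $\scrM$ from $\scrS^{\mathrm{op}}$ to presentably symmetric monoidal stable $\infty$-categories and a transformation $\gamma^*\colon\SH\to\scrM$, subject to the following conditions.
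\begin{itemize}
\item For smooth $p$, the functor $p^*$ has a left adjoint $p_\#$ that satisfies base change, and $p_\#\gamma^*\to\gamma^*p_\#$ is an equivalence.
\item Each right adjoint $\gamma_*\colon\scrM(Y)\to\SH(Y)$ is conservative and preserves sifted colimits.
\end{itemize}
We say that $\scrM$ satisfies \emph{localization} for a closed immersion $i$ in $\scrS$ if (S1) holds for $i$ in $\scrM$. It satisfies \emph{continuity} if $Y\mapsto\scrM(Y)^\omega$ takes cofiltered limits of schemes with affine transition maps, when they lie in $\scrS$, to colimits.

\subsubsection{}
Being exact, $\gamma_*$ preserves all colimits. Since it is conservative, the objects $\gamma^*E$ generate $\scrM(Y)$ under colimits. Hence a transformation between colimit-preserving functors on $\scrM(Y)$ is an equivalence as soon as it is one on these objects. This shows that $p_\#$ satisfies the projection formula in $\scrM$. It also shows that $i^*j_\#=0$ in $\scrM$ for complementary immersions $i$ and $j$ in $\scrS$.

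\subsubsection{}\label{par:exchange}
For $f\colon X\to Y$ in $\scrS$ we have $\gamma_*f_*\simeq f_*\gamma_*$. There is an exchange transformation
\[
\Ex_f\colon f^*\gamma_*\to\gamma_*f^*,
\]
adjoint to the map $\gamma_*\to\gamma_*f_*f^*\simeq f_*\gamma_*f^*$ given by the unit. It is compatible with composition in $f$. If $f$ is smooth, then $\Ex_f$ is an equivalence, because it is obtained from $f_\#\gamma^*\simeq\gamma^*f_\#$ by passing to right adjoints. Consequently, if $s$ is a section of a smooth morphism $q$, then $\Ex_s$ is an equivalence on every object of the form $q^*N$.

\subsection{The projection formula}
For $E\in\SH(Y)$ let
\[
c_E\colon R_Y\otimes E\to\gamma_*\gamma^*E
\]
be adjoint to the tensor product of the counit $\gamma^*R_Y\to\one$ with $\gamma^*E$. It is an equivalence for $E=\one$. For dualizable $L$, the map $c_{E\otimes L}$ is identified with $c_E\otimes L$. The following is a consequence of the Barr--Beck--Lurie theorem.

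\begin{theorem}[{\cite[Proposition 5.29]{MNN}, \cite[Theorem 3.5]{EK}}]\label{thm:bb}
The comparison functor $\Mod_{R_Y}(\SH(Y))\to\scrM(Y)$ is an equivalence if and only if $c_E$ is an equivalence for all $E\in\SH(Y)$.
\end{theorem}

The cited results give the ``if'' direction. The converse holds because the maps $c_E$ are equivalences for any category of modules. The comparison functor is symmetric monoidal and natural in $Y$.

\subsubsection{}
For $f\colon X\to Y$ and $E\in\SH(Y)$ there is a commutative square
\begin{equation}\label{eq:pull}
\vcenter{\xymatrix@C=3.5em{
f^*R_Y\otimes f^*E\ar[r]^-{f^*c_E}\ar[d]_{\Ex_f\otimes\id} & f^*\gamma_*\gamma^*E\ar[d]^{\Ex_f}\\
R_X\otimes f^*E\ar[r]^-{c_{f^*E}} & \gamma_*\gamma^*f^*E.
}}
\end{equation}
Indeed, both composites are adjoint to the pullback of $\gamma^*R_Y\otimes\gamma^*E\to\gamma^*E$. Now let $E\in\SH(X)$. Apply \eqref{eq:pull} to $f_*E$ and compose with the counit $f^*f_*E\to E$. By adjunction we get a commutative diagram
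\begin{equation}\label{eq:push}
\vcenter{\xymatrix@C=3em{
R_Y\otimes f_*E\ar[rr]^-{c_{f_*E}}\ar[d] && \gamma_*\gamma^*f_*E\ar[d]\\
f_*(f^*R_Y\otimes E)\ar[r]^-{\Ex_f} & f_*(R_X\otimes E)\ar[r]^-{f_*c_E} & f_*\gamma_*\gamma^*E.
}}
\end{equation}
The left vertical arrow is the projection map for $f_*$. The right one is $\gamma_*$ applied to the exchange map $\gamma^*f_*E\to f_*\gamma^*E$.

\section{Motivic module categories with supports}\label{sec:supports}

In this section $\scrM$ is a motivic module category over $\scrS$.

\begin{definition}
Let $j\colon U\to Y$ be an open immersion in $\scrS$, and let $i\colon Z\to Y$ be a complementary closed immersion. We say that $\scrM$ \emph{has supports at $j$} if the functor
\[
i^*\gamma_*j_\#\colon\scrM(U)\to\SH(Z)
\]
is zero. We say that $\scrM$ \emph{has supports} if this holds for every $j$.
\end{definition}

The scheme $Z$ need not belong to $\scrS$. Since $j^*\gamma_*j_\#\simeq\gamma_*$, (S1) shows that the condition holds exactly when the canonical map $j_\#\gamma_*\to\gamma_*j_\#$ is an equivalence. It suffices to check it on the objects $\gamma^*E$, where $E$ runs through a set of generators of $\SH(U)$.

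\begin{theorem}\label{thm:main}
The following are equivalent.
\begin{enumerate}
\item The comparison functor $\Mod_{R_Y}(\SH(Y))\to\scrM(Y)$ is an equivalence for every $Y\in\scrS$.
\item For every $Y\in\scrS$, the transformation $\Ex_z$ is an equivalence, where $z\colon Y\to\bA^1_Y$ is the zero section.
\item For every $Y\in\scrS$, $\scrM$ has supports at $\bG_{m,Y}\to\bA^1_Y$.
\item $\scrM$ has supports.
\end{enumerate}
\end{theorem}

\subsection{Gluing along sections}

\begin{lemma}\label{lem:section}
Let $q\colon X\to Y$ be a smooth separated morphism in $\scrS$, and let $s$ be a section with open complement $u$. Suppose that $\scrM$ has supports at $u$. For $N\in\scrM(Y)$ put $A=\gamma^*(s_*\one)\otimes q^*N$. Then the unit
\[
A\to s_*s^*A\simeq s_*N
\]
is an equivalence.
\end{lemma}

\begin{proof}
By (S1) and the smooth projection formula, there is a cofiber sequence
\[
u_\#u^*q^*N\to q^*N\to A.
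\]
The transformation $\Ex_s$ is an equivalence on the first term, where its source and target are both zero. It is an equivalence on the second term by \S\ref{par:exchange}. Hence it is an equivalence on $A$.

After applying $\gamma_*$, the unit factors as
\[
\gamma_*A\to s_*s^*\gamma_*A\xrightarrow{s_*\Ex_s}s_*\gamma_*s^*A.
\]
The first map is an equivalence by (S1), because $u^*\gamma_*A\simeq\gamma_*u^*A=0$. We conclude by the conservativity of $\gamma_*$.
\end{proof}

\begin{lemma}\label{lem:line}
If $\scrM$ has supports at $\bG_{m,Y}\to\bA^1_Y$ for every $Y\in\scrS$, then $\scrM$ has supports.
\end{lemma}

\begin{proof}
Write $F=\gamma_*\gamma^*$. Given $j\colon U\to Y$ with complement $i$, we must show that $i^*Fj_\#E=0$ for all $E\in\SH(U)$. Since $F$ commutes with restriction to open subschemes, we may assume that $Y$ is affine. By Zariski descent, $\SH(U)$ is generated by extensions by zero from the principal open subschemes $Y_g\subseteq U$. An object that vanishes on $Y\setminus Y_g$ vanishes on $Y\setminus U$. So we may assume that $U=Y_g$ and that $i$ is the inclusion of $V(g)$.

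Let $q\colon\bA^1_Y\to Y$ be the projection, $z$ the zero section, and $s$ the section given by $g$. A translation carries $z$ to $s$, so $\scrM$ has supports at the complement of $s$. For $G\in\SH(Y)$, Lemma~\ref{lem:section} gives
\[
\gamma^*s_*G\simeq\gamma^*(s_*\one)\otimes q^*\gamma^*G\simeq s_*\gamma^*G,
\]
and therefore $Fs_*G\simeq s_*FG$.

Take $G=j_\#E$. Base change gives $z^*s_*\simeq i_*i^*$ in $\SH$. Thus $z^*s_*G=0$, which means that $s_*G$ is extended by zero from $\bG_{m,Y}$. The hypothesis now yields
\[
0=z^*Fs_*G\simeq z^*s_*FG\simeq i_*i^*FG.
\]
Hence $i^*FG=0$.
\end{proof}

\subsection{Duality for smooth projective morphisms}

\begin{proposition}\label{prop:duality}
Let $p\colon P\to Y$ be a smooth projective morphism in $\scrS$, and keep the notation of \textup{(S3)}. Suppose that the unit $\gamma^*K\otimes q_a^*N\to\delta_*N$ is an equivalence for $a=1,2$ and all $N\in\scrM(P)$. Then $\gamma^*p_*\to p_*\gamma^*$ is an equivalence.
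\end{proposition}

By Lemma~\ref{lem:section}, the hypothesis holds if $\scrM$ has supports.

\begin{proof}
Define $\Theta$ and $\epsilon$ on $\scrM(P)$ by the formula \eqref{eq:epsilon}, with $\gamma^*K$ in place of $K$. The hypothesis gives equivalences
\[
\Theta N\simeq q_{2\#}\delta_*N\simeq q_{2\#}(\gamma^*K\otimes q_2^*N)\simeq\gamma^*(q_{2\#}K)\otimes N,
\]
natural in $N\in\scrM(P)$. Hence $\Theta$ is an autoequivalence of $\scrM(P)$.

Choose $\tau\in\SH(P)$ with $\Theta\tau\simeq\one$. By (S3) there is a map $\eta\colon\one\to p_\#\tau$ such that $\epsilon_\tau\circ p^*\eta$ is an equivalence. We also write $\tau$ and $\eta$ for their images in $\scrM$. The constructions of the next paragraph make sense in both $\SH$ and $\scrM$. They are preserved by $\gamma^*$, since they involve only pullbacks, tensor products and the functors $(-)_\#$.

For an object $M$ over $Y$ put
\[
\eta_M\colon M\xrightarrow{\eta\otimes M}p_\#\tau\otimes M\simeq p_\#(\tau\otimes p^*M),
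\qquad
t_M=\epsilon_{\tau\otimes p^*M}\circ p^*\eta_M.
\]
Since $pq_1=pq_2$, the smooth projection formula identifies $\epsilon_{\tau\otimes p^*M}$ with $\epsilon_\tau\otimes p^*M$. So $t_M$ is identified with $t_\one\otimes p^*M$, and it is an equivalence. For an object $N$ over $P$, consider
\[
[\tau\otimes p^*M,N]\xrightarrow{\ \Psi\ }[M,p_\#N]\xrightarrow{\ \Phi\ }[p^*M,\Theta N],
\qquad
\Psi(\psi)=p_\#\psi\circ\eta_M,\quad \Phi(\phi)=\epsilon_N\circ p^*\phi.
\]
The naturality of $\epsilon$ gives $\Phi\Psi(\psi)=\Theta\psi\circ t_M$. Therefore $\Phi\Psi$ is bijective, both in $\SH$ and in $\scrM$.

In $\SH$ the map $\Phi$ is bijective by (S3), hence so is $\Psi$. For $E\in\SH(P)$ we can thus choose $\psi_E\colon\tau\otimes p^*p_\#E\to E$ with $\Psi(\psi_E)=\id_{p_\#E}$.

Now take $N=\gamma^*E$. Then $\Psi(\gamma^*\psi_E)=\id_{p_\#N}$. Let $\phi\colon M\to p_\#N$ be any map in $\scrM(Y)$. The naturality of $\eta_M$ in $M$ gives
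\[
\Psi\bigl(\gamma^*\psi_E\circ(\tau\otimes p^*\phi)\bigr)=\Psi(\gamma^*\psi_E)\circ\phi=\phi.
\]
So $\Psi$ is surjective. As $\Phi\Psi$ is bijective, $\Phi$ is bijective for $N=\gamma^*E$ and every $M\in\scrM(Y)$.

This says that the adjoint $\gamma^*p_\#E\to p_*\gamma^*\Theta E$ of $\gamma^*\epsilon_E$ is an equivalence. Under the identification $p_\#E\simeq p_*\Theta E$ of (S3), that map is the exchange map $\gamma^*p_*\to p_*\gamma^*$ at $\Theta E$. Every object of $\SH(P)$ has the form $\Theta E$, which completes the proof.
\end{proof}

\subsection{Supports versus categories of modules}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
$(1)\Rightarrow(2)$. By Theorem~\ref{thm:bb} and \eqref{eq:pull}, the value of $\Ex_z$ on $\gamma^*E$ is its value on $\one$ tensored with $z^*E$. Its value on $\one$ is an equivalence by \S\ref{par:exchange}. The objects $\gamma^*E$ generate, so $\Ex_z$ is an equivalence.

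$(2)\Rightarrow(3)$. If $u$ is the complement of $z$, then $z^*\gamma_*u_\#\simeq\gamma_*z^*u_\#=0$.

$(3)\Rightarrow(4)$. This is Lemma~\ref{lem:line}.

$(4)\Rightarrow(1)$. For $Y\in\scrS$, let $\scrG(Y)\subseteq\SH(Y)$ consist of the objects $E$ for which $c_E$ is an equivalence. It is a stable subcategory that contains $\one$ and is closed under colimits and under $\Sigma_\TT^{\pm1}$. We claim two further closure properties.

\begin{itemize}
\item[(a)] \emph{If $j\colon U\to Y$ is an open immersion, then $j_\#\scrG(U)\subseteq\scrG(Y)$.} Let $E\in\scrG(U)$, and let $i$ be the complement of $j$. The functor $i^*$ kills the source $R_Y\otimes j_\#E$ of $c_{j_\#E}$. It kills the target $\gamma_*j_\#\gamma^*E$ because $\scrM$ has supports. By \eqref{eq:pull}, $j^*c_{j_\#E}$ is identified with $c_E$. So $c_{j_\#E}$ is an equivalence by (S1).

\item[(b)] \emph{If $p\colon\bP^n_Y\to Y$ is the projection, then $p_*\scrG(\bP^n_Y)\subseteq\scrG(Y)$.} Consider \eqref{eq:push} for $f=p$ and $E\in\scrG(\bP^n_Y)$. The left vertical arrow is an equivalence by (S2), and the right one by Proposition~\ref{prop:duality}. The two bottom arrows are equivalences because $p$ is smooth and $E\in\scrG(\bP^n_Y)$. Hence $c_{p_*E}$ is an equivalence.
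\end{itemize}

Let $X\xrightarrow{i}W\xrightarrow{j}\bP^n_Y\xrightarrow{p}Y$ be as in (S4), and let $u$ be the open complement of $i$. The object $i_*\one$ is the cofiber of $u_\#\one\to\one$, so it lies in $\scrG(W)$ by (a). Applying (a) and then (b), we find that
\[
\Sigma^\infty X_+\simeq\Sigma_\TT^d\,p_*j_\#i_*\one\in\scrG(Y).
\]
These objects and their $\TT$-desuspensions generate, so $\scrG(Y)=\SH(Y)$. Theorem~\ref{thm:bb} now gives (1).
\end{proof}

\subsubsection{}
Localization is a hypothesis in \cite[Theorem 5.5]{EK}. In the presence of supports it becomes a property of the rings $R_Y$, and it is automatic for smooth pairs.

\begin{corollary}\label{cor:loc}
Suppose that $\scrM$ has supports, and let $i\colon Z\to Y$ be a closed immersion in $\scrS$. Then $\scrM$ satisfies localization for $i$ if and only if $\Ex_i\colon i^*R_Y\to R_Z$ is an equivalence. This is the case if $i$ is a morphism of smooth $S$-schemes for some $S\in\scrS$.
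\end{corollary}

\begin{proof}
Let $j$ be the complement of $i$. If localization holds, apply $i^*\gamma_*$ to the cofiber sequence $j_\#\one\to\one\to i_*\one$. The first term becomes zero, so $i^*R_Y\to R_Z$ is an equivalence.

Conversely, suppose that this map is an equivalence. By Theorem~\ref{thm:main} and \eqref{eq:pull}, $\Ex_i$ is then an equivalence on all objects. Thus the conservative functor $\gamma_*$ commutes with $j_\#$, $j^*$, $i^*$ and $i_*$, and localization follows from (S1).

In the last case $R_Y$ and $R_Z$ are both pulled back from $R_S$, by \S\ref{par:exchange}.
\end{proof}

\begin{corollary}
For a base scheme $S$, the assignment $R\mapsto\Mod_R(\SH(-))$ gives a bijection from equivalence classes of $\mathcal E_\infty$-rings in $\SH(S)$ to equivalence classes of motivic module categories with supports over $\Sm_S$.
\end{corollary}

\begin{proof}
Over $\Sm_S$ every $R_Y$ is pulled back from $R_S$. By Theorem~\ref{thm:main}, the inverse is $\scrM\mapsto R_S$.
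\end{proof}

\section{Correspondence categories}\label{sec:corr}

By a \emph{correspondence category over $\scrS$} we mean an adequate family $Y\mapsto\Corr_Y$ of symmetric monoidal correspondence categories compatible with the Nisnevich topology, in the sense of \cite[\S4]{EK}. In particular, $\Corr_Y$ is a preadditive $\infty$-category with an essentially surjective symmetric monoidal functor $\Sm_{Y+}\to\Corr_Y$. It has unstable and stable motivic categories $\HH(\Corr_Y)$ and $\SH(\Corr_Y)$. We use only the following properties, established in \cite[\S4]{EK}.
\begin{itemize}
\item[(C1)] There is an adjunction $\gamma^*:\HH(Y)_*\rightleftarrows\HH(\Corr_Y):\gamma_*$ whose right adjoint is conservative and preserves sifted colimits. For $X\in\Sm_Y$, the object $\gamma_*\gamma^*X_+$ is the motivic localization of the pointed presheaf $\Maps_{\Corr_Y}(-,X)$.
\item[(C2)] The $\infty$-category $\SH(\Corr_Y)$ is that of $\TT$-spectra in $\HH(\Corr_Y)$, and $Y\mapsto\SH(\Corr_Y)$ is a motivic module category over $\scrS$.
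\end{itemize}

\begin{definition}\label{def:corr-supp}
We say that $\Corr$ \emph{has supports} if the following holds for all $Y\in\scrS$ and $T,X\in\Sm_Y$. If the image of $t\in T$ in $Y$ is not in the image of $X$, then the Nisnevich stalk of $\Maps_{\Corr_Y}(-,X)$ at $t$ is contractible.
\end{definition}

\begin{theorem}\label{thm:corr}
Let $\Corr$ be a correspondence category over $\scrS$ that has supports. Then for every $Y\in\scrS$ the comparison functor
\[
\Mod_{R_Y}(\SH(Y))\to\SH(\Corr_Y)
\]
is an equivalence of presentably symmetric monoidal stable $\infty$-categories.
\end{theorem}

\begin{proof}
We check condition (4) of Theorem~\ref{thm:main}. Let $j\colon U\to Y$ be an open immersion with complement $i$. Let $\scrE\subseteq\HH(Y)_*$ be the essential image of the fully faithful functor $j_\#$. It is closed under colimits, and it is generated under sifted colimits by the objects $X_+$ with $X\in\Sm_U$. Write $h$ for the endofunctor $\gamma_*\gamma^*$ of $\HH(Y)_*$.

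We first show that $h(\scrE)\subseteq\scrE$. By (C1) it suffices to treat $X_+$ for $X\in\Sm_U$. Put $\mathscr F=\Maps_{\Corr_Y}(-,X)$, and consider the counit $j_\#j^*\mathscr F\to\mathscr F$ of pointed presheaves on $\Sm_Y$. Its source agrees with $\mathscr F$ on $U$-schemes and is contractible on all other schemes. At a point over $U$, the counit is therefore an equivalence on Nisnevich stalks. At any other point both stalks are contractible, by Definition~\ref{def:corr-supp}. Since $Y$ is Noetherian of finite dimension, the counit is a Nisnevich-local equivalence. Hence $h(X_+)\in\scrE$.

We now stabilize. The unstable functor $\gamma_*$ commutes with $\Omega_\TT$ by adjunction, and it is conservative and preserves filtered colimits. It follows that $\Omega_\TT$ preserves filtered colimits in $\HH(\Corr_Y)$, as it does in $\HH(Y)_*$. In both categories, the spectrum associated with a prespectrum $(A_n)$ thus has terms $\colim_m\Omega_\TT^mA_{n+m}$, and $\gamma_*$ commutes with this construction. So $\gamma_*\gamma^*\Sigma^\infty X_+$ is the spectrum associated with the prespectrum $\bigl(h(\TT^{\wedge n}\wedge X_+)\bigr)_n$. In other words,
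\[
\gamma_*\gamma^*\Sigma^\infty X_+\simeq\colim_n\Sigma_\TT^{-n}\Sigma^\infty h(\TT^{\wedge n}\wedge X_+).
\]
For $X\in\Sm_U$, each $h(\TT^{\wedge n}\wedge X_+)$ lies in $\scrE$, so $i^*$ kills the right-hand side. Since $\gamma_*\gamma^*$ commutes with $\Sigma_\TT^{\pm1}$, the functor $i^*\gamma_*j_\#\gamma^*$ vanishes on a set of generators of $\SH(U)$.
\end{proof}

\subsection{Examples}

\begin{lemma}\label{lem:proper}
Suppose that for all $T,X\in\Sm_Y$ we have
\[
\Maps_{\Corr_Y}(T,X)\simeq\colim_Z\Maps_Z(T,X),
\]
where $Z$ runs through a directed family of closed subsets of $T\times_YX$ that are proper over $T$. Suppose that this presentation is functorial for \'etale maps $T'\to T$, and that $\Maps_\emptyset(T,X)$ is contractible. Then $\Corr$ has supports.
\end{lemma}

\begin{proof}
Let $t\in T$ be as in Definition~\ref{def:corr-supp}. A map from a finite complex to the stalk at $t$ factors through some $\Maps_Z(T',X)$, where $(T',t')$ is a Nisnevich neighborhood of $t$. The image of $Z$ in $T'$ is closed. It misses $t'$, because the fiber of $T'\times_YX$ over $t'$ is empty. After removing this image from $T'$, the map factors through a contractible space.
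\end{proof}

\begin{example}
Lemma~\ref{lem:proper} applies to correspondences defined as cycles or cohomology classes with finite support. These include Voevodsky's correspondences over all base schemes \cite[\S9]{CD}. They also include Milnor--Witt correspondences \cite{CF} and the correspondences of \cite{DK}, over the smooth schemes over a field on which they are defined. The lemma likewise applies to the finite $E$-correspondences of \cite{EHKSY1}, whenever these are organized into a correspondence category as above. In that case the conclusion of \cite[Corollary 5.8]{EK} holds over all base schemes and without inverting $e$.
\end{example}

\begin{example}
Suppose that correspondences are spans $T\leftarrow Z\to X$ over $Y$ with $Z$ finite over $T$, carrying some additional structure that is unique when $Z$ is empty. Filtering the spans by their image in $T\times_YX$ gives a presentation as in Lemma~\ref{lem:proper}. This covers finite flat, finite Gorenstein and oriented finite Gorenstein correspondences. For the first and the last, the comparison functor was known to be an equivalence over a field after inverting $e$; see \cite[Corollary 4.3]{Bachmann} and \cite[Theorem 9.2]{HJNY}.
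\end{example}

\begin{remark}
The ring in Theorem~\ref{thm:corr} is the ring $R_Y=\gamma_*\one$ built from correspondences over $Y$ itself. We do not claim that it is stable under arbitrary base change. By Corollary~\ref{cor:loc}, its stability under closed immersions is equivalent to localization for $\SH(\Corr)$.
\end{remark}

\section{Module categories without supports}\label{sec:without}

\subsection{The case of a single base}
We ask for which bases and coefficients the conclusion of \cite[Theorem 5.2]{EK} holds for every motivic module category.

\begin{theorem}\label{thm:sharp}
Let $S$ be a base scheme and $\Lambda\subseteq\bQ$ a subring. The following are equivalent.
\begin{enumerate}
\item For every motivic module category on $S$, the comparison functor is an equivalence after tensoring with $\Lambda$.
\item The same holds for those that extend to a motivic module category over all base schemes over $S$ satisfying localization and continuity.
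\item For every $X\in\Sm_S$, the object $(\Sigma^\infty X_+)_\Lambda$ is dualizable in $\SH(S)_\Lambda$.
\end{enumerate}
These conditions imply:
\begin{enumerate}
\item[(4)] $\dim S=0$, and the characteristic of each imperfect residue field of $S$ is invertible in $\Lambda$.
\end{enumerate}
Conversely, suppose that \textup{(4)} holds. Suppose also that, over each residue field of $S$ whose exponential characteristic is not invertible in $\Lambda$, every integral variety is birational to a smooth projective one. Then \textup{(1)--(3)} hold.
\end{theorem}

\begin{proof}
$(3)\Rightarrow(1)$. This is the argument of \cite{EK}. The projection formula for the $\Lambda$-local adjunction holds on dualizable objects, and these generate. The implication $(1)\Rightarrow(2)$ is trivial.

$(2)\Rightarrow(3)$. Let $X\in\Sm_S$. For a base scheme $Y$ over $S$, let $f\colon X\times_SY\to Y$ be the projection. Define
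\[
\scrM_X(Y)\subseteq\SH(X\times_SY)
\]
to be the localizing subcategory generated by $f^*\SH(Y)$. These subcategories are compactly generated and contain the unit. They are stable under tensor products, pullback in $Y$, the functors $p_\#$ for smooth $p$, and the functors $i_*$ for closed immersions $i$. Indeed, all these operations preserve colimits and commute with $f^*$.

Put $\gamma^*=f^*$. Its right adjoint is the restriction of $f_*$. This is conservative by construction, and it preserves colimits because $f^*$ preserves compact objects. Thus $\scrM_X$ is a motivic module category, and it inherits localization from $\SH$. It also inherits continuity, since $\scrM_X(Y)^\omega$ is the thick subcategory of $\SH(X\times_SY)^\omega$ generated by $f^*\SH(Y)^\omega$.

Over $Y=S$, the map $c_E$ is the canonical map
\[
\underline{\mathrm{Hom}}(\Sigma^\infty X_+,\one)\otimes E\to\underline{\mathrm{Hom}}(\Sigma^\infty X_+,E).
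\]
It is an equivalence for all $E\in\SH(S)_\Lambda$ if and only if $(\Sigma^\infty X_+)_\Lambda$ is dualizable.

$(3)\Rightarrow(4)$. Let $Z\subseteq\bP^n_S$ be a closed subscheme such that $\pi\colon Z\to S$ is universally injective. Let $A=\pi_*\one$, and let $I$ be the fiber of $\one\to A$. The object $A$ is compact by (S1) and (S3), so $A_\Lambda$ is dualizable by (3). The diagonal of $\pi$ is a surjective closed immersion. Hence (S1) and (S2) give $\pi^*I=0$, and so
\[
I\otimes A\simeq\pi_*\pi^*I=0.
\]
Since $A_\Lambda^\vee$ is a retract of $A_\Lambda^\vee\otimes A_\Lambda\otimes A_\Lambda^\vee$, we also have $I\otimes A_\Lambda^\vee=0$. Thus $[A_\Lambda,\Sigma I_\Lambda]=0$, and $\one_\Lambda\to A_\Lambda$ has a section.

Suppose that $\dim S>0$. Choose a point $y$ that is a proper specialization of a point $x$, and take for $Z$ the closure of $y$ in $S$. The composite $\one_\Lambda\to A_\Lambda\to\one_\Lambda$ is the identity at $y$ and zero at $x$. Choose a discrete valuation ring $V$ and a map $\Spec V\to S$ that takes the generic point to $x$ and the closed point to $y$. Pull the composite back to $V$ and apply the unit of $\KGL$. We obtain an element of $K_0(V)\otimes\Lambda=\Lambda$ with rank $1$ at one point and rank $0$ at the other, which is absurd. So $\dim S=0$.

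Now let $k$ be a residue field of $S$ of characteristic $p$, and suppose that $a\in k$ is not a $p$th power. Put $k'=k(a^{1/p})$ and take $Z=\Spec k'\subset\bP^1_S$. Tensoring the section with $\KGL$ and using (S2), we see that $K_1(S)\otimes\Lambda\to K_1(k')\otimes\Lambda$ is surjective when $S$ is reduced. We may assume that $S$ is reduced by (S1). The map factors through $K_1(k)\otimes\Lambda$, so $(k'^\times/k^\times)\otimes\Lambda=0$. The group $k'^\times/k^\times$ is nonzero and killed by $p$. Hence $p$ is invertible in $\Lambda$.

For the converse, (S1) reduces us to the case where $S$ is the spectrum of a field $k$. If $e$ is invertible in $\Lambda$, then (3) is \cite[Theorem 3.2.1]{EKhan}. Otherwise $k$ is perfect by (4), and we argue as in \cite{Riou}. Let $U$ be a dense open subscheme of a smooth variety $X$. Stratify the complement by smooth subschemes with trivial normal bundles. By homotopy purity, $\Sigma^\infty(X/U)$ is an iterated extension of $\TT$-suspensions of smooth varieties of smaller dimension. By induction on the dimension, the dualizability of $X$ therefore depends only on its birational class. Smooth projective varieties are dualizable, so (3) holds.
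\end{proof}

\subsection{The case of schemes of finite type over a field}
The categories $\scrM_X$ show that localization does not imply supports in general. It does so over a perfect field once $e$ is inverted. This is the setting of \cite[Theorem 5.5]{EK}, and for schemes of finite type neither regularity nor continuity is needed. The argument follows the pattern of the comparison theorems in \cite{CD2}.

We use the following consequence of Gabber's theorem on alterations \cite[\S2.4]{BD}. If $Y$ is affine and of finite type over a perfect field $k$, then $\SH(Y)[1/e]$ is generated under colimits by the objects $(h_*L)[1/e]$. Here $h\colon W\to Y$ is projective, $W$ is smooth over $k$, and $L\in\SH(W)$ is invertible.

\begin{proposition}
Let $k$ be a perfect field, and let $\scrS$ be a category of $k$-schemes of finite type that contains $\Spec k$. Let $\scrM$ be a motivic module category over $\scrS$ in which $e$ is invertible. Then $\scrM$ satisfies localization for all closed immersions in $\scrS$ if and only if it has supports and every $R_Y$ is pulled back from $R_k$.
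\end{proposition}

\begin{proof}
The ``if'' direction follows from Corollary~\ref{cor:loc}. Suppose that localization holds. Then an object $A$ that vanishes on the complement of a closed immersion $i$ satisfies $A\simeq i_*i^*A$. This shows that $\gamma^*$ commutes with $i_*$, and it verifies the hypothesis of Proposition~\ref{prop:duality}. So $\gamma^*$ commutes with $h_*$ for every projective morphism $h$ in $\scrS$ with affine target.

For $f\colon Y\to\Spec k$ in $\scrS$ and $E\in\SH(Y)$, consider the composite
\[
d_E\colon f^*R_k\otimes E\to R_Y\otimes E\xrightarrow{c_E}\gamma_*\gamma^*E.
\]
We claim that it is an equivalence. We may assume that $Y$ is affine. Both sides preserve colimits and depend only on $E[1/e]$, so we may also assume that $E=h_*L$ as above. By (S2) and \eqref{eq:push}, $d_{h_*L}$ is identified with $h_*d_L$. The map $d_L$ is an equivalence because $W$ is smooth over $k$ and $L$ is invertible. This proves the claim.

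Taking $E=\one$ gives $f^*R_k\simeq R_Y$. It follows that every $c_E$ is an equivalence, so $\scrM$ has supports by Theorems~\ref{thm:bb} and~\ref{thm:main}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Ayoub} J.~Ayoub, \emph{Les six op\'erations de Grothendieck et le formalisme des cycles \'evanescents dans le monde motivique I}, Ast\'erisque \textbf{314} (2007).

\bibitem{Bachmann} T.~Bachmann, \emph{Cancellation theorem for motivic spaces with finite flat transfers}, arXiv:2006.14934.

\bibitem{BD} M.~Bondarko and F.~D\'eglise, \emph{Dimensional homotopy t-structures in motivic homotopy theory}, Adv. Math. \textbf{311} (2017).

\bibitem{CF} B.~Calm\`es and J.~Fasel, \emph{The category of finite MW-correspondences}, arXiv:1412.2989.

\bibitem{CD} D.-C.~Cisinski and F.~D\'eglise, \emph{Triangulated categories of mixed motives}, Springer Monographs in Mathematics, 2019.

\bibitem{CD2} D.-C.~Cisinski and F.~D\'eglise, \emph{Integral mixed motives in equal characteristic}, arXiv:1410.6359.

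\bibitem{DK} A.~Druzhinin and H.~Kolderup, \emph{Cohomological correspondence categories}, Algebr. Geom. Topol. \textbf{20} (2020).

\bibitem{EHKSY1} E.~Elmanto, M.~Hoyois, A.~A.~Khan, V.~Sosnilo and M.~Yakerson, \emph{Framed transfers and motivic fundamental classes}, arXiv:1809.10666.

\bibitem{EHKSY2} E.~Elmanto, M.~Hoyois, A.~A.~Khan, V.~Sosnilo and M.~Yakerson, \emph{Modules over algebraic cobordism}, arXiv:1908.02162.

\bibitem{EKhan} E.~Elmanto and A.~A.~Khan, \emph{Perfection in motivic homotopy theory}, Proc. Lond. Math. Soc. \textbf{120} (2020).

\bibitem{EK} E.~Elmanto and H.~Kolderup, \emph{On modules over motivic ring spectra}, arXiv:1708.05651.

\bibitem{Garkusha} G.~Garkusha, \emph{Reconstructing rational stable motivic homotopy theory}, Compos. Math. \textbf{155} (2019).

\bibitem{HO} H.~Heine and P.~A.~\O stv\ae r, \emph{Additive motivic K-theory}, arXiv:2612.32192.

\bibitem{Hoyois1} M.~Hoyois, \emph{The six operations in equivariant motivic homotopy theory}, Adv. Math. \textbf{305} (2017).

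\bibitem{Hoyois2} M.~Hoyois, \emph{The localization theorem for framed motivic spaces}, arXiv:1807.04253.

\bibitem{HJNY} M.~Hoyois, J.~Jelisiejew, D.~Nardin and M.~Yakerson, \emph{Hermitian K-theory via oriented Gorenstein algebras}, arXiv:2103.15474.

\bibitem{HKO} M.~Hoyois, S.~Kelly and P.~A.~\O stv\ae r, \emph{The motivic Steenrod algebra in positive characteristic}, J. Eur. Math. Soc. \textbf{19} (2017).

\bibitem{MNN} A.~Mathew, N.~Naumann and J.~Noel, \emph{Nilpotence and descent in equivariant stable homotopy theory}, Adv. Math. \textbf{305} (2017).

\bibitem{JS} \emph{Report on the first Jane Street Math+AI Workshop}, arXiv:2612.50916; see ``Resolution of singularities in large characteristic'', Remark 2.

\bibitem{Riou} J.~Riou, \emph{Dualit\'e de Spanier--Whitehead en g\'eom\'etrie alg\'ebrique}, C. R. Math. Acad. Sci. Paris \textbf{340} (2005).

\bibitem{RO} O.~R\"ondigs and P.~A.~\O stv\ae r, \emph{Modules over motivic cohomology}, Adv. Math. \textbf{219} (2008).

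\bibitem{Zhang} B.~Zhang, \emph{Voevodsky's motives and zeroth slice of motivic sphere}, arXiv:2610.34898.

\end{thebibliography}

\end{document}
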